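# Exact weak-force drift of Bloch-oscillating lattice polarons

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity in a tilted one-dimensional lattice, immersed in a Bose-Einstein condensate of dimension $d\ge2$, drifts as it radiates phonons. We determine this drift at weak force $F$ in the zero-temperature Fröhlich model, to all orders in hopping and coupling. We prove that $v_{\rm d}=\mathcal C_dF^d[1+o(1)]$, with the long-time limit taken before $F\to0$, and we express $\mathcal C_d$ through the exact polaron dispersion. The proof covers every subsonic hopping at sufficiently weak coupling, and every coupling at sufficiently small hopping. It uses no mean-field, Markov or golden-rule approximation. For $d=3$ and weak coupling we evaluate $\mathcal C_d$ in closed form.

## I. Introduction

A particle in a tilted lattice carries a net current only if it can pass its potential energy to an environment. The relaxation-time model of Esaki and Tsu [1] predicts that this current is Ohmic at weak force. An impurity in a condensate allows a microscopic test of that prediction.

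Grusdt, Shashi, Abanin and Demler [2,3] found instead $v_{\rm d}\sim F^d$. They applied Fermi's golden rule to a mean-field polaron and kept the lowest order in the renormalized hopping. They noticed that higher Bloch harmonics matter at weak force, but did not sum them.

More is known for $d=1$. Bruderer et al. [4,5] derived the current from master equations, and Ref. [5] summed all harmonics to second order in the coupling. Schecter, Gangardt and Kamenev [6] used hydrodynamics to express the mobility of a continuum impurity through its equilibrium dispersion (see [7] for recent work). We take from them the picture that the drift pays for the classical radiation of the adiabatic trajectory. Radiation from prescribed trajectories was studied in [8].

Rigorous results exist for the radiation of heavy particles over finite macroscopic times [9], for drift at positive temperature [10], and for relaxation of undriven confined systems [11]. We know of none that controls the drift at zero temperature for all times.

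In this article we prove such a result. The obstacle is that the impurity emits infinitely many phonons, so its state does not stay close to a polaron ground state. We show that it can nevertheless be written, at any late time, as a short sum of adiabatically moving polarons and a tiny remainder. The tools include the Lang-Firsov transformation [12], infrared multiscale analysis [13], superadiabatic expansions [14], the splitting into incoming and outgoing waves [15], and the associated factorization of Fock space [16].

Section II introduces the model, and Sec. III constructs the polaron band. Section IV treats Bloch oscillations in an initially empty bath, and Sec. V removes that restriction. Section VI states and derives the current-force relation. Three technical proofs are given in the appendices.

## II. The model

### A. Polaron Hamiltonian

We use the model of Ref. [2], with $\hbar$ and the lattice constant equal to one:

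$$H=-2J\cos p-FX+\int d^dk\,\big[\omega_ka_k^\dagger a_k+V_k(A_k+A_k^\dagger)\big],\qquad A_k=e^{ik_xX}a_k. \tag{1}$$

Here $X\in\mathbb Z$ and $p$ are the impurity position and quasimomentum. With $r=|k|$ and $\ell>0$,

$$\omega_k=cr\sqrt{1+\xi^2r^2/2},\qquad V_k=g\Big(\frac{\xi^2r^2}{2+\xi^2r^2}\Big)^{1/4}e^{-\ell^2r^2/4}.$$

Thus $V_k^2\simeq\lambda r$ at small $r$, where $\lambda=g^2\xi/\sqrt2$. Let $E(q)$ be the bottom of the spectrum at $F=0$ and total quasimomentum $q$. It obeys $|E(q)-E(q')|\le2J|q-q'|$.

The initial state has an arbitrary impurity wavefunction. The phonons are either in the vacuum $\Omega$ or in the static cloud $A_k=-V_k/\omega_k$.

We assume $d\ge2$, $0<J\le J_1<c/2$, and that $\kappa=gJ>0$ is small. Constants multiplying powers of $\kappa$ depend only on $d,c,\xi,\ell,J_1$. Other constants may also depend on $g$ and $J$, but never on $F$ or on time.

### B. Hard and soft phonons

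For a small $\eta>0$ depending only on $d$, set

$$\sigma=F^{1-\eta},\qquad T=F^{-1-\eta},\qquad L=\log^2F.$$

We call a quantity *negligible* if it is $O(F^N)$ for a fixed $N$ that can be chosen as large as we like. We write $x\lesssim y$ if $x\le CF^{-n_d\eta}y$, with $n_d$ depending only on $d$.

Add an uncoupled copy of the field in its vacuum, and rotate the two fields mode by mode. This changes neither the impurity dynamics nor $E(q)$. It gives independent *hard* and *soft* fields with

$$V_h^2=V^2e^{-(\sigma/r)^{d+5}},\qquad V_s^2=V^2-V_h^2.$$

A Lang-Firsov transformation of the hard field gives, up to a constant,

$$H=K+H_h+H_s+\phi(X)-FX,\qquad K=-J(\mathsf T+\mathsf T^\dagger), \tag{2}$$

$$\mathsf T=\sum_j|j+1\rangle\langle j|\,W(e^{-ik_xj}\beta),\qquad \beta_k=\frac{V_h}{\omega_k}(e^{-ik_x}-1).$$

Here $H_h,H_s$ are the free phonon energies, $\phi(X)$ is the linear coupling to the soft field, and $W(f)=e^{a^\dagger(f)-a(f)}$.

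### C. Propagation bounds

Fix $2J_1<c_0<c_1<c$ and $\mu>0$ with $2J_1\cosh4\mu<c_0$. Let $H_e$ be (2) with $K$ replaced by the real dispersion $\varepsilon(p)$ of Sec. IV, which obeys $|\varepsilon'|\le c_1$ for $|{\rm Im}\,p|\le\mu$. Denote the two evolutions by $U,U_e$, and by $U^0,U_e^0$ when $\phi(X)$ is omitted.

For each of the four, $U_k=e^{ik_xX}Ue^{-ik_xX}$ has a generator $H_k$ whose anti-Hermitian part is bounded by $c_1|{\rm Im}\,k_x|$. Hence

$$\|U_k(t)\|\le e^{c_1|{\rm Im}\,k_x||t|},\qquad |{\rm Im}\,k_x|\le\mu. \tag{3}$$

We continue $r$, at fixed direction of $k$, to the contours

$$\Gamma_\vartheta:\quad r=\log(1+e^{\rho-i\vartheta}),\qquad \rho\in\mathbb R,\quad 0<\vartheta\le\vartheta_0.$$

On them $-{\rm Im}\,r\asymp\vartheta\min(|r|,1)$ and $|\arg r|\le C\vartheta$. Put $n_s=4(d+1)$. Choose $\vartheta_0\le\mu/2n_s$ so small that ${\rm Re}(\sigma/r)^{d+5}\ge\frac12|\sigma/r|^{d+5}$ and, for some $\delta>0$,

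$$\gamma_k:=|{\rm Im}\,\omega|-c_1|{\rm Im}\,r|\ge\delta|{\rm Im}\,\omega|.$$

By (3), $\|e^{-i\omega t}U_k(t)\|\le e^{-\gamma t}$ for $t\ge0$. Integrals $\int_{\Gamma_\vartheta}$ use the measure $|d^dk|$, and $\Gamma=\Gamma_{\vartheta_0}$.

One has $A_kH=(H_k+\omega)A_k+S_k$. For soft phonons $S_k=V_s$, and for hard phonons

$$S_k=-J\frac{V_h}{\omega}\big[(1-e^{ik_x})\mathsf T+(1-e^{-ik_x})\mathsf T^\dagger\big].$$

So $\|S_k\|\le s_k$, where $s_k=|V_s|$ or $s_k=C_*J|V_h|$. For $\chi(t)=U(t)\chi$, define the field emitted in a time window $f$, evaluated at a later time $t$:

$$Y_k[f]=-i\int ds\,f(s)\,e^{-i\omega(t-s)}U_k(t-s)S_k\chi(s).$$

Then

$$A_k\chi(t)=e^{-i\omega t}U_k(t)A_k\chi+Y_k[1_{[0,t]}]. \tag{4}$$

With $w=s_k/\gamma_k$ this implies

$$\|A_k\chi(t)\|\le e^{-\gamma t}\|A_k\chi\|+(1-e^{-\gamma t})\,w\,\|\chi\|. \tag{5}$$

For the hard field,

$$\int_{\Gamma_\vartheta}w_h^2e^{-2\gamma t}\le C\kappa^2\vartheta^{-2}(1+\vartheta t)^{1-d}. \tag{6}$$

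This integral is negligible for $t\ge T/4$ and $\vartheta\ge1/L$, because $V_h$ is exponentially small below $\sigma$ and $\sigma T=F^{-2\eta}$.

For real windows and a radial analytic weight $u$,

$$\int d^dk\,u\,\langle Y_k[f_1],Y_k[f_2]\rangle=\iint f_1(s)f_2(s')\,\mathcal K^u(s,s')\,ds\,ds',$$

$$\mathcal K^u(s+\tau,s)=\int d^dk\,u\,e^{-i\omega\tau}\langle S_k\chi(s+\tau),U_k(\tau)S_k\chi(s)\rangle .$$

Moving the integration to $\Gamma$ gives, for $\tau\ge0$,

$$|\mathcal K^u(s+\tau,s)|\le\|\chi\|^2\int_\Gamma|u|\,s_k^2\,e^{-\gamma\tau}. \tag{7}$$

In the same way, the two terms of (4) have an energy cross term bounded by

$$2\|\chi\|\int_\Gamma|\omega|\,w\,\|A_k\chi\|. \tag{8}$$

We say that $\chi\in\mathcal A(M)$ if the following vectors continue analytically from real $r$ to all the contours, and satisfy there

$$\|A_k\chi\|\le Mw_h\ \ \text{(hard)},\qquad \|A_{k_1}\cdots A_{k_n}\chi\|\le M\prod_iw_s(k_i)\ \ \text{(soft, }0\le n\le n_s).$$

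**Lemma 1.** The initial state lies in $\mathcal A(M_0)$, with $M_0$ independent of $F$. The four forward evolutions, and $e^{ik_xX}$ for real $k$, preserve $\mathcal A(M)$. A periodic $Z(p)$, analytic with $|Z|\le2$ for $|{\rm Im}\,p|\le\mu$, maps $\mathcal A(M)$ into $\mathcal A(2M)$. The soft conditions alone imply

$$\|\phi(X)\chi\|\le C\sigma^{\frac{d+1}2}M^{1/n_s}\|\chi\|^{1-1/n_s},\qquad \|[\phi(X+m)-\phi(X)]\chi\|\le C|m|e^{\mu|m|/2}\sigma^{\frac{d+3}2}M. \tag{9}$$

*Proof.* Initial coherent amplitudes are at most $|V_{h,s}/\omega|$, and $\gamma\le|\omega|$.

Hard invariance is (5). A product of $n$ soft annihilators is damped at rate $\sum_i\gamma_i$ and has a source of norm at most $\sum_i|V_s(k_i)|M\prod_{l\ne i}w_s(k_l)$. Soft invariance follows by induction on $n$. For $Z$, use $A_kZ(p)=Z(p-k_x)A_k$.

We have $\|V_s\|\le C\sigma^{(d+1)/2}$ and $\int_\Gamma|V_s|w_s\le C\sigma^d$. Normal ordering therefore gives $\|\phi^{n_s}\chi\|\le C\sigma^{n_s(d+1)/2}M$, and Hölder's inequality gives the first bound in (9). The difference of fields has an extra factor $e^{ik_xm}-1$, which gives the second. ∎

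## III. Polarons at zero force: the exact band

Let $P$ be the hard momentum along the lattice and $\mathsf t=e^{iP}W(\beta)$. In the frame moving with the impurity, $K+H_h$ becomes

$$h(q)=H_h-Je^{-iq}\mathsf t-Je^{iq}\mathsf t^\dagger.$$

Let $h_n$ keep only the modes $r\ge2^{-n}$, and put

$$\epsilon_n=(c-c_1)2^{-n-2},\qquad m_n(z)=\max\{-{\rm Re}\,z,\ \min(|z|,\epsilon_n)\}.$$

**Lemma 2.** For small $\kappa$, all $n$, and $|{\rm Im}\,q|\le2\mu$, the operator $h_n(q)$ has a simple eigenvalue $E_n(q)$, analytic and periodic in $q$. It satisfies $|E_n'|\le c_0$. Its projection $\Pi_n$ is within $C\kappa^{1/2}$ of $|\Omega\rangle\langle\Omega|$, and

$$\|(h_n-E_n-z)^{-1}\|\le C/m_n(z),\qquad {\rm Re}\,z\le\epsilon_n,\ z\ne0. \tag{10}$$

Both $E_n$ and $\Pi_n$ converge uniformly as $n\to\infty$. The same holds with $V$ in place of $V_h$.

The proof is in Appendix A. To compare $E_n$ with $E$, restore the omitted modes with their original linear coupling $\tilde V$. Their vacuum gives $E\le E_n+{\rm const}$. Since $E_n(q-\tilde P)\ge E_n(q)-(2J/c)\tilde H$, where $\tilde P,\tilde H$ are their momentum and energy, completing the square gives

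$$0\le E_n(q)+{\rm const}-E(q)\le C\int d^dk\,\tilde V^2/\omega. \tag{11}$$

Applying Lemma 2 to $V$, we conclude that $E$ is analytic in the strip and is an eigenvalue for each real $q$.

The band is not flat. Otherwise the ground state at $F=0$ would be infinitely degenerate. But $e^{-\tau H}$ is positivity improving when $X$ and the field are diagonal, so a ground state must be unique [17].

From now on fix $n$ with $2^{-n}\asymp\Delta:=F^{1-\eta/2}$, and write $E_h=E_n$. The right side of (11) is then $O(\sigma^d)$. Second derivatives are bounded, so $|E_h'-E'|\le C\sigma^{d/2}\le C\sigma$ on the real axis.

## IV. Adiabatic Bloch oscillations

### A. Dressed states

We consider periodic analytic families $\zeta(q)$ of hard-phonon states, with norm

$$|||\zeta|||=\sup_{|{\rm Im}\,q|\le\mu}\|(1+H_h)^{1/2}\zeta(q)\|.$$

Define

$$\mathcal L_k=i\partial_t+iF\partial_q+\varepsilon(q)-h(q-k_x)-\omega_k,\qquad\mathcal L=\mathcal L_0.$$

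A *window* is a smooth function $f(t)$, supported in an interval of length at most $3T$, with $f^{(n)}=O(T^{-n})$. Fix a window $Tf_0\ge0$ supported in $[T,2T]$, with $\int f_0=1$.

**Lemma 3.** The following hold up to negligible errors in the equations.

(a) There are $\psi(q)$ and $\varepsilon=E_h+O(F)$ with $\mathcal L\psi=0$. For real $q$, $\varepsilon$ is real and $\|\psi\|=1$. In the strip, $|||\psi|||\le C$ and $\|\psi-\Omega\|\le C\kappa^{1/2}$. Thus $Z(q)=1/\langle\psi(\bar q),\Omega\rangle$ obeys $|Z|\le2$.

(b) There is $\zeta(t,q)$ with $|||\zeta|||\le C$ and $\mathcal L\zeta=if_0Z\Omega$. It vanishes for $t\le T$ and equals $\psi$ for $t\ge2T$.

(c) For a window $f$, the equation $\mathcal L_k\zeta_k=f'a_k\psi$ has a solution supported in ${\rm supp}\,f$. It is analytic in $q$ and bounded in $L^2(\omega\,d^dk)$.

The proof is in Appendix B.

Write $\zeta(q)=\sum_m\zeta_me^{-imq}$, so that $\|\zeta_m\|\le e^{-\mu|m|}|||\zeta|||$. The operator $\hat\zeta=e^{-iPX}\zeta(p)$ attaches this cloud to the impurity. It acts on states $\Xi$ of the impurity, the soft field and any free spectators.

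For $\Xi(t)$ evolving with $U_e$, the relation $X=i\partial_p$ gives

$$(i\partial_t-H)\,\hat\zeta\,\Xi(t)=\widehat{\mathcal L\zeta}\;\Xi(t)-[\phi(X),\hat\zeta]\,\Xi(t). \tag{12}$$

The same identity holds with $H_k+\omega$ and $\mathcal L_k$. Also $A_k\hat\zeta=\widehat{a_k\zeta}$ for hard $k$. The commutator in (12) equals $e^{-iPX}\sum_m\zeta_me^{-imp}[\phi(X+m)-\phi(X)]$. By (9),

$$\|(1+H_h)^{1/2}[\phi(X),\hat\zeta]\,\Xi\|\le C\sigma^{(d+3)/2}M\,|||\zeta|||. \tag{13}$$

### B. Motion in an empty bath

The central construction is the time average

$$G[\chi](t)=\int^tds\,f_0(s)\,U(t-s)\,Z(p)\,U_e(s)\chi. \tag{14}$$

For $t\ge2T$ it solves the full Schrödinger equation exactly. It maps $\mathcal A(M)$ into $\mathcal A(2M)$.

We also need the correlation function of the classical trajectory,

$$\varphi_k(\tau)=\oint\frac{dq}{2\pi}\,e^{ik_x[E(q+F\tau)-E(q)]/F}.$$

**Lemma 4.** Let the hard field be empty, with free spectators allowed. Suppose $\Xi(s)=U_e(s)\chi$ obeys the soft conditions at $s=T$, with $M\lesssim1$. Let all times below lie in $[2T,F^{-\eta}T]$. Then $G=G[\chi]$ satisfies

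$$\|(1+H_h)^{1/2}(G(t)-\hat\psi\,\Xi(t))\|\lesssim F^{(d+1)/2}. \tag{15}$$

Its hard emission in any window obeys

$$\|\omega^{1/2}Y[f]\|\lesssim F^{(d+1)/2}. \tag{16}$$

For real $k$, $0\le\tau\le T$ and $t_f=t_0+2T$,

$$\Big\|\frac F{2\pi}\int_{t_0}^{t_0+2\pi/F}\!ds\;U(t_f-s-\tau)U_k(\tau)G(s)-\varphi_k(\tau)G(t_f)\Big\|\lesssim F^{1/2}+\frac{r^2}F. \tag{17}$$

*Proof.* Let $R=G-\hat\zeta\Xi$, with $\zeta$ from Lemma 3(b). By (12) and (13), $R$ solves the Schrödinger equation with a source of size $e_0=C\sigma^{(d+3)/2}M$. Hence $\|R\|\le te_0$.

Put $\mathsf H=H_h+K+2J+1$, which is comparable to $1+H_h$. Only $[X,K]$, $[\phi(X),K]$ and the source change its expectation. Both terms of $R$ obey the soft conditions, so (9) gives

$$\frac d{dt}\|\mathsf H^{1/2}R\|^2\le CF\|R\|^2+Ce_0\|\mathsf H^{1/2}R\|.$$

Thus $\|\mathsf H^{1/2}R\|\le C(1+Ft)te_0$, which is (15).

Since $S_kG=(i\partial_s-H_k-\omega)A_kG$, integration by parts gives

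$$Y_k[f]=-\int ds\,f'(s)\,e^{-i\omega(t-s)}U_k(t-s)A_kG(s).$$

The part containing $R$ is bounded by (15). In the other part, Lemma 3(c) and (12) write $f'A_k\hat\psi\Xi$ as

$$(i\partial_s-H_k-\omega)\hat\zeta_k\Xi+[\phi(X),\hat\zeta_k]\Xi$$

plus a negligible error. The first term integrates to zero, and the second contributes $O(Te_0)$. This proves (16).

For (17), replace $G$ by $\hat\psi\Xi$ and commute each factor through $\hat\psi$. A factor $e^{\pm ik_xX}$ costs $O(r)$. Turning $U$ into $U_e$ costs $O(Te_0)$. Turning $U_e$ into $U_e^0$ costs $CT\sigma^{(d+1)/2}M\lesssim F^{1/2}$.

The remaining product is $U_e^0(t_f-t_0)$ times

$$\exp\Big\{i\int_0^\tau\big[\varepsilon(q+F\tau')-\varepsilon(q+F\tau'-k_x)\big]d\tau'\Big\},\qquad q=p+F(s-t_0).$$

Its phase is $k_x[E(q+F\tau)-E(q)]/F+O(T(r^2+r\sigma))$. Averaging $s$ over a Bloch period makes $q$ uniform and leaves the number $\varphi_k(\tau)$. ∎

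## V. Relaxation in the presence of earlier radiation

### A. Removing departed phonons

Regard one-phonon states as functions of $\rho$ and direction at $\vartheta=0$, and set $D=i\partial_\rho$. Outgoing phonons have large positive $D$. The norms $\|e^{\mp\vartheta D}f\|$ are the $L^2$ norms of $f$ on $\Gamma_\vartheta$ and its mirror image.

The mean number of hard phonons with $D<L$, measured from the impurity, is therefore bounded by

$$N_{\rm near}(\chi):=\|1(D<L)A\chi\|^2\le e^{2\vartheta L}\int_{\Gamma_\vartheta}\|A_k\chi\|^2. \tag{18}$$

Fix a center $j$ and a time origin, and define

$$D_j=e^{-ik_xj}De^{ik_xj},\qquad \pi_t=e^{-i\omega t}\,1(D_j\ge L)\,e^{i\omega t}.$$

Consider a *doubled* system with two hard fields. The old field is a free spectator, and the new field is coupled and initially empty.

Let $\Theta_t$ keep the old modes in the range of $\pi_t$ and the new modes in the range of $1-\pi_t$. It projects all other hard modes on the vacuum and merges the rest into one field. This map is a contraction. It commutes with impurity and soft operators and intertwines the free evolutions.

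**Lemma 5.** Let $O$ be a time-ordered product of boundedly many factors $U,U^0,U_e,U_e^0,Z(p),\mathsf T,\mathsf T^\dagger$ and $e^{\pm ik_xX}$ with real $k$. Suppose it leads from $t_1\ge0$ to $t_2\le F^{-2}$. Let $\Xi$ be supported on $|X-j|\le c_1t_1$, and let $\Phi=\Xi\otimes\Omega$ or $\hat\psi\Xi$. Then $\|(O\Theta_{t_1}-\Theta_{t_2}O)\Phi\|$ is a negligible multiple of

$$\|\Xi\|+\|e^{-\vartheta_0D_j/2}e^{i\omega t_1}a\,\Xi\|. \tag{19}$$

The proof is in Appendix C.

We will sum over centers with some spacing $l$. By (3), $O$ moves the impurity at most a distance $Ct_2$, up to exponentially decaying tails. The norm of such a sum is thus at most $C(1+t_2/l)^{1/2}$ times the root of the summed squared norms, plus a negligible term. In particular, negligible errors stay negligible.

**Corollary 6.** Bounds (16) and (17) hold for every $\chi\in\mathcal A(M)$ with $M\lesssim1$, whatever hard phonons it contains.

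*Proof.* Put $\Xi=U_e(T)\chi$ and $t_1=\delta T/4$. Cut the lattice into blocks $B$ of half-length at most $c_1t_1$ and of order $T$. Use their midpoints as centers, and place the time origin $t_1$ earlier than time $T$.

The evolution $U_e$ emits no hard phonons, so on the contours

$$\sum_B\|e^{i\omega t_1}e^{ik_xj_B}a_k1_B\Xi\|^2\le e^{4|{\rm Im}\,\omega|t_1-2\gamma T}M^2w_h^2\le e^{-\gamma T}M^2w_h^2.$$

The integral of the right side is negligible, even after multiplication by $e^{2\vartheta_0L}$. Hence $\sum_B\Theta_{t_1}(1_B\Xi\otimes\Omega)=\Xi$ up to a negligible error, and the norms (19) are square summable.

The vectors in (16) and (17) are integrals of products allowed in Lemma 5, so we may evaluate them in the doubled system. Apply Lemma 4 to $\sum_B1_B\Xi\otimes|B\rangle$, with the block label as a spectator. Summing over blocks costs only $C(1+t_2/T)^{1/2}\lesssim1$. ∎

### B. Contraction

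**Proposition 7.** Let $\chi\in\mathcal A(M)$, with $M\lesssim1$ and $\|\chi\|\ge F^{d+1}$. For small $F$ there is $t_*\in[T,2T]$ such that $\chi'=U(t_*)\chi$ satisfies

$$\|U(2T)\chi'-G[\chi'](2T)\|\le C\kappa^{1/2}\|\chi\|. \tag{20}$$

*Proof. Step 1: dropping the soft coupling.* We have $\|\chi\|^{-1/n_s}\le F^{-1/4}$. By (9) and Duhamel's formula, omitting $\phi(X)$ from all evolutions causes an error $\lesssim F^{1/4}\|\chi\|$. We therefore use $U^0$ and $U_e^0$ in the rest of the proof.

*Step 2: a time with few nearby phonons.* By (5), for $t\ge T$,

$$\|A_k\chi(t)\|\le w_h\big(\|\chi\|+Me^{-\gamma T}\big). \tag{21}$$

The second term contributes negligibly below.

Because $\|K\|,\|\dot X\|\le2J$, the hard energy increases by at most $(4J+2JFT)\|\chi\|^2$ during $[T,2T]$. By (4), (8) and (21), the emitted energy $\|\omega^{1/2}Y[1_{[T,2T]}]\|^2$ is then at most $CFT\|\chi\|^2$.

Let $n(I)=\|Y[1_I]\|^2$ be the number of hard phonons emitted in an interval $I$. Use $1\le e^{-r/\sqrt F}+\omega/(c\sqrt F)$, and bound the first part by (7). This gives

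$$n([T,2T])\le CT(F^{d/2}+F^{1/2})\|\chi\|^2.$$

Divide $[T,2T]$ into equal intervals of length $\tau_0\simeq L^5$. By (7),

$$|\mathcal K^1(s,s')|\le C\kappa^2(1+|s-s'|)^{-d-1}\|\chi\|^2.$$

This bound has a finite first moment for $d\ge2$. Thus $n$ is additive up to $C\kappa^2\|\chi\|^2$ per division point. Some interval $I=[t_*-\tau_0,t_*]$ therefore has

$$n(I)\le(C\kappa^2+C\tau_0F^{1/2})\|\chi\|^2.$$

Apply (4) across $I$. For the field present before $I$, use (18) with $\vartheta=1/L$, together with (6) and (21). Its contribution is at most $C\kappa^2L^2(L/\tau_0)^{d-1}\|\chi\|^2$. For small $F$ we obtain

$$N_{\rm near}(\chi')\le C\kappa^2\|\chi\|^2.$$

*Step 3: extracting a polaron.* Let $\Xi$ be the component of $\chi'$ with no near phonons, so that $\|\chi'-\Xi\|\le C\kappa\|\chi\|$. Let $\Xi_j$ be its part with $X=j$. Use center $j$ for $\Xi_j$, and define

$$\Xi^{\rm dr}=\sum_j\Theta_0\,\hat\psi\,\Xi_j.$$

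Replacing $\psi$ by $\Omega$ in this sum gives $\Xi$. For a fixed Fourier index $m$, different terms lie on different sites. Hence

$$\|\Xi^{\rm dr}-\Xi\|\le\sum_m\|(\psi-\Omega)_m\|\,\|\Xi\|\le C\kappa^{1/2}\|\chi\|.$$

In the doubled system, (12) now has no commutator term. By Lemma 3(a,b), both $U^0(2T)\hat\psi\Xi_j$ and $G[\Xi_j](2T)$ equal $\hat\psi\,U_e^0(2T)\Xi_j$ up to negligible relative errors.

The projection onto $\Xi$ does not increase the norms (19), whose squares sum to at most $CM^2$. Lemma 5 thus gives $U^0(2T)\Xi^{\rm dr}=G[\Xi](2T)$ up to a negligible error. Since $\|G\|\le2$, the left side of (20) is at most

$$3\|\chi'-\Xi\|+\|\Xi-\Xi^{\rm dr}\|+o(1)\|\chi\|.\qquad∎$$

### C. The state at late times

The remainder in (20) lies in $\mathcal A(3M)$, so the proposition can be iterated. Choose $\kappa$ so small that $C\kappa^{1/2}\le3^{-(d+1)/\eta}$. Put

$$n_*=\lceil\eta\log_3(1/F)\rceil,\qquad t_\#=4n_*T.$$

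For any $t_0\ge t_\#$, start from the true state $\Psi(t_0-t_\#)\in\mathcal A(M_0)$. After at most $n_*$ steps the remainder has norm at most $F^{d+1}$. Throughout, $M\le3^{n_*}M_0\lesssim1$. Therefore

$$\Psi(t)=\sum_{i\le n_*}G_i(t)+\chi(t),\qquad\|\chi(t)\|\le F^{d+1},\qquad t\ge t_0. \tag{22}$$

Each term solves the full Schrödinger equation. Corollary 6 applies to every $G_i$, and (7) controls the emission of $\chi$. Consequently **(16) and (17) hold for $\Psi$ itself on $[t_0,t_0+3T]$, uniformly in $t_0\ge t_\#$.**

## VI. Polaron transport

### A. Result: current-force relation

**Theorem.** Let $d\ge2$ and $J_1<c/2$. There are $\eta,\kappa_0>0$ with the following property. If $0<J\le J_1$ and $0<gJ\le\kappa_0$, then for all sufficiently small $F>0$ and **all** $t\ge0$,

$$\big|\langle X(t)-X(0)\rangle-\mathcal C_dF^d\,t\big|\le C\big(F^{d+\eta}\,t+F^{-3}\big). \tag{23}$$

The coefficient is strictly positive and is given by

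$$\boxed{\ \mathcal C_d=\frac{2\pi\lambda}{c^{d+1}}\int_{S^{d-1}}d\mathbf e\,\sum_{n\ge1}n^{d+1}\left|\oint\frac{dq}{2\pi}\,e^{in[e_xE(q)/c-q]}\right|^2\ } \tag{24}$$

In particular, every limit point $v_{\rm d}$ of $\langle X(t)-X(0)\rangle/t$ equals $\mathcal C_dF^d[1+O(F^\eta)]$.

### B. Derivation

The expectations of $K$ and $\phi(X)$ are bounded. Energy conservation, (4) and (8) therefore give

$$F\langle X(t)-X(0)\rangle=\int_0^t\!\!\int_0^t(\mathcal K_h+\mathcal K_s)\,ds\,ds'+O(1), \tag{25}$$

where the kernels have weight $u=\omega$. By (7), both are $O((1+|s-s'|)^{-d-2})$. The integral of $\mathcal K_h$ over time differences beyond $T/2$ is negligible.

*Hard phonons.* Take the window $f_1=Tf_0$, and a window $0\le f_2\le1$ supported in $[0,3T]$ with $f_2=1$ on $[T/2,5T/2]$. The weight

$$T^{-1}\int dt_0\,f_1(s-t_0)f_2(s'-t_0)$$

is at most one, and it equals one for $|s-s'|\le T/2$. Insert it in (25).

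Up to $O(t_\#)$ and a negligible multiple of $t$, the hard term becomes $T^{-1}\int_{t_\#}^tdt_0$ of the inner product of $\omega^{1/2}Y[f_1]$ and $\omega^{1/2}Y[f_2]$, with both windows shifted by $t_0$. By (16), the mean hard power is $\lesssim F^{d+1}/T\le F^{d+2}$.

*Soft phonons.* Here

$$\mathcal K_s(s+\tau,s)=\int d^dk\,\omega V_s^2e^{-i\omega\tau}\langle\Psi(s+\tau),U_k(\tau)\Psi(s)\rangle.$$

Discarding $\tau>T$ changes the power by $O(T^{-d-1})$. For $\tau\le T$, average $s$ over successive Bloch periods after $t_\#$. By (17), the inner product can be replaced by $\varphi_k(\tau)$. The error in the power is

$$\lesssim T\int d^dk\,\omega V_s^2\,(F^{1/2}+r^2/F)\lesssim F^{d+3/2}.$$

For complex $k$, $|\varphi_k(\tau)|\le e^{2J|{\rm Im}\,k_x|\tau}$. So we can restore the range $\tau>T$ at the same cost $O(T^{-d-1})$.

Expand $e^{iyE(q)}=\sum_nb_n(y)e^{inq}$. Then $\varphi_k(\tau)=\sum_n|b_n(k_x/F)|^2e^{inF\tau}$, and the soft power becomes

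$$2\pi\sum_{n\ge1}\int d^dk\,\omega V_s^2\,|b_n(k_x/F)|^2\,\delta(\omega-nF). \tag{26}$$

Shifting the $q$ contour gives $|b_n(y)|+|b_n'(y)|\le Ce^{-\mu(n-c_1|y|)}$. On the energy shell $|y|\le n/c$, so the terms decay exponentially in $n$, uniformly in $F$.

We may therefore set $\omega=cr$ and $V_s^2=\lambda r$, with an error $O(F^{d+3})$. Then (26) equals $\mathcal C_dF^{d+1}$.

Choose $\eta$ small enough that all errors in the power are $O(F^{d+1+\eta})$. Since $t_\#\le F^{-2}$, dividing (25) by $F$ proves (23).

For positivity, put $\nu=e_x$ and change variables to $\theta=q-\nu E(q)/c$. The $q$ integrals in (24) become the Fourier coefficients in $\theta$ of

$$\mathcal J=\frac1{1-\nu E'(q)/c}.$$

For $\nu\ne0$ they vanish for all $n\ge1$ only if $E'$ is constant. A periodic band would then be flat, which was excluded in Sec. III. ∎

### C. Discussion

For $d=3$, Parseval's identity sums the harmonics:

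$$\mathcal C_3=\frac{\pi\lambda}{c^4}\int_{-1}^1d\nu\int_0^{2\pi}\frac{dq}{\mathcal J}\,\big[(\mathcal J\partial_q)^2\mathcal J\big]^2. \tag{27}$$

The drift is thus determined by $c$, $\lambda$ and the equilibrium group velocity.

*Small hopping.* As $J\to0$ at any $g$, Lemma 2 gives $E={\rm const}-2J^*\cos q+o(J)$, where

$$J^*=J\exp\Big[-\int d^dk\,\frac{V_k^2}{\omega_k^2}(1-\cos k_x)\Big].$$

Equation (27) reduces to $\mathcal C_3\simeq8\pi^2\lambda J^{*2}/3c^6$. With the coupling $g_{\rm eff}^2=(2\pi)^3g^2/\xi c^2$ of Ref. [2], this is $g_{\rm eff}^2\xi^2J^{*2}/(3\sqrt2\pi c^4)$, the coefficient found there.

*Weak coupling.* As $g\to0$ at any subsonic $J$, the $q$ integrals in (24) have modulus $|J_n(nx)|$, where $J_n$ is a Bessel function and $x=2J\nu/c$. They form a Kapteyn series [18], the three-dimensional counterpart of the one in Ref. [5]. Evaluating the $q$ integral in (27) gives

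$$\sum_{n\ge1}n^4J_n^2(nx)=\frac{x^2(64+592x^2+472x^4+27x^6)}{256(1-x^2)^{13/2}}.$$

The substitution $y=x/\sqrt{1-x^2}$ makes the angular integrand a polynomial. With Mach number $\mathsf m=2J/c$ and $z=\mathsf m^2/(1-\mathsf m^2)$,

$$\lim_{g\to0}\frac{\mathcal C_3}{8\pi^2\lambda J^2/3c^6}=\frac{1+\frac{159}{20}z+\frac{141}8z^2+\frac{1001}{64}z^3+\frac{315}{64}z^4}{(1-\mathsf m^2)^{3/2}}. \tag{28}$$

This ratio is about $1.45$ at $J=0.1c$ and about $28$ at $J=0.3c$. It diverges as $(1-\mathsf m^2)^{-11/2}$ at the sonic point. The lowest-order formula therefore underestimates the weak-force drift substantially, well inside the subsonic regime.

*Esaki-Tsu relation.* The theorem gives $v_{\rm d}/F\to0$. The Ohmic regime of that relation is thus absent from the exact long-time dynamics in the parameter range considered.

## VII. Summary

We proved the law $v_{\rm d}\simeq\mathcal C_dF^d$ for the full quantum dynamics of a lattice Bose polaron, with an error bound uniform in time. Its coefficient (24) contains all Bloch harmonics and all polaronic corrections through the exact dispersion.

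The proof requires $d\ge2$, subsonic bare hopping and $gJ\le\kappa_0$, and we have not computed $\kappa_0$ numerically. It does not cover $d=1$, where (6) diverges, or large $gJ$. It concerns the Fröhlich Hamiltonian (1), which omits the two-phonon terms of a real condensate.

## Appendix A: Construction of the band

We prove Lemma 2 by induction on the strips $|{\rm Im}\,q|\le2\mu(1+2^{-n})$, with a constant $C_n$ in (10). Start from $h_0=-2J\cos q$, with no phonons and $C_0=1$.

Let $N',P',H',\beta'$ refer to the modes added in the next step. Then

$$h_{n+1}=h_n(q-P')+H'+\delta h.$$

Since $\|(W(\beta')-1)(N'+1)^{-1/2}\|\le2\|\beta'\|$,

$$\|\delta h\,(N'+1)^{-1/2}\|\le C\alpha_n^2\epsilon_n,\qquad\alpha_n^2=\kappa\,2^{-n(d-1)/2}.$$

In a sector with $N'$ new phonons,

$$h_n(q-P')+H'-E_n(q)-z=h_n(q-P')-E_n(q-P')-z',$$

where ${\rm Re}\,z'\le{\rm Re}\,z-2N'\epsilon_n$. This follows from $|E_n'|\le c_1$ and $\omega\ge cr$. For ${\rm Re}\,z\le\epsilon_n$, the unperturbed resolvent $R_0$ therefore satisfies

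$$\|R_0\|\le\frac{C_n}{m_n(z)},\qquad\|(N'+1)^{1/2}R_0\|\le\frac{\sqrt2\,C_n}{\min(|z|,\epsilon_n)}.$$

For $|z|\ge\alpha_n\epsilon_n$ we get $\|\delta h\,R_0\|\le CC_n\alpha_n$, and the Neumann series converges. Integrating over the circle $|z|=\alpha_n\epsilon_n$ gives a rank-one projection, with

$$\|\Pi_{n+1}-\Pi_n\otimes|\Omega\rangle\langle\Omega|\|\le CC_n^2\alpha_n,\qquad|E_{n+1}-E_n|\le\alpha_n\epsilon_n.$$

Recenter $z$ at $E_{n+1}$. Since $m_n$ is 1-Lipschitz and $m_n\ge m_{n+1}$, bound (10) holds for $|z|\ge\epsilon_{n+1}$ with

$$C_{n+1}=C_n(1+CC_n\alpha_n).$$

Inside that circle it follows from the maximum principle for $z(h_{n+1}-E_{n+1}-z)^{-1}$. Cauchy's estimate on the smaller strip gives $|E_{n+1}'-E_n'|\le C\alpha_n$.

For $d\ge2$, $\sum_n\alpha_n\le C\kappa^{1/2}$. So for small $\kappa$ we have $C_n\le2$ and $|E_n'|\le c_0$, which closes the induction. For real $q$, (10) shows that $E_n$ is the lowest eigenvalue. Only $|V_h|\le V$ was used. ∎

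## Appendix B: Adiabatic expansions

We construct all vectors with $h_n$ and extend them by the vacuum. The omitted hard coupling is negligible, since $\Delta/\sigma=F^{\eta/2}$.

Write $\Pi=\Pi_n$ and $\mathsf R=(h_n-E_h)^{-1}(1-\Pi)$. By (10), $\mathsf R$ has norm $O(1/\Delta)$, also in $|||\cdot|||$. Each of the finitely many $q$ derivatives below is bounded by Cauchy's estimate, at the price of a slightly smaller strip.

(a) Start from $\psi_0=\Pi\Omega/\langle\Omega,\Pi\Omega\rangle$ and iterate

$$(\varepsilon_j-E_h)\psi_0=-iF\,\Pi\,\partial_q\psi_j,\qquad\psi_{j+1}=\psi_0+\mathsf R(\varepsilon_j-E_h+iF\partial_q)\psi_j.$$

Successive differences gain a factor $O(F/\Delta)=O(F^{\eta/2})$. The residual $(\varepsilon_j-h_n+iF\partial_q)\psi_j$ is the difference of $(\varepsilon_j-E_h+iF\partial_q)\psi_j$ and the same expression at $j-1$. It is negligible after finitely many steps.

Divide $\psi_j$ by $\langle\psi_j(\bar q),\psi_j(q)\rangle^{1/2}$, which changes $\varepsilon_j$ by $O(F)$. Finally define $\varepsilon=\langle\psi(\bar q),(h_n-iF\partial_q)\psi(q)\rangle$. This is a negligible further change, and it makes $\varepsilon$ real on the real axis.

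(b) Let $Q=1-|\psi(q)\rangle\langle\psi(\bar q)|$. Then $Z\Omega=\psi+QZ\Omega$. The source $if_0\psi$ is solved by $(\int^tf_0)\psi$.

By (a), up to negligible errors,

$$\langle\psi(\bar q),\mathcal L\zeta\rangle=(i\partial_t+iF\partial_q)\langle\psi(\bar q),\zeta\rangle.$$

So $\mathcal L$ preserves the range of $Q$ to that accuracy. For a source $y=Qy$, take $\zeta_1=-Q\mathsf Ry$. We have $(h_n-E_h)\psi=O(F)$, $\|\Pi Q\|=O(F/\Delta)$ and $1/T\le F$. Hence $y-\mathcal L\zeta_1$ is smaller than $y$ by a factor $O(F/\Delta)$.

Iterating solves the remaining source $if_0QZ\Omega$. The solution has the same time support and size $O(1/T\Delta)$.

(c) The vector $a_k\psi$ vanishes for $r<2^{-n}$ and is bounded in $L^2(\omega\,d^dk)$. For larger $r$, (10) gives

$$\|(h_n(q-k_x)+\omega-E_h(q))^{-1}\|\le C/\omega\le C/\Delta.$$

Iterating with this inverse again gains $O(F/\Delta)$ per step and preserves the time support. The solution has size $O(1/T\Delta)$. ∎

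## Appendix C: Comparison with the doubled system

Only the hopping fails to commute with $\Theta_t$. Put $\beta_y=e^{-ik_xy}\beta$ and $v=\pi_t\beta_y$. The factorization of Weyl operators gives

$$\|(W(\beta_y)\Theta_t-\Theta_tW(\beta_y))\Phi\|\le\|(W_{\rm old}(v)-1)\Phi\|+\|(W_{\rm new}(v)-1)\Phi\|.$$

Each term on the right is at most $2\|a(v)\Phi\|+\|v\|\|\Phi\|$, with the corresponding annihilator.

Suppose $|y-j|\le c_1t+L/4$. On the mirror image of $\Gamma$,

$$|e^{i\omega t-ik_x(y-j)}|\le e^{\vartheta_0L/4}.$$

Therefore

$$\|e^{\vartheta_0D_j/2}e^{i\omega t}v\|\le e^{-\vartheta_0L/2}\,\|e^{\vartheta_0D_j}e^{i\omega t}\beta_y\|\le Ce^{-\vartheta_0L/4},$$

which is negligible. The same bound holds for $\|v\|$.

For the old field, $\|a(v)\Phi\|$ is at most this bound times the weighted norm in (19). That norm is conserved by the doubled evolutions and changes by bounded factors under the other operators.

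For the new field, $\|a(v)\Phi\|\le\|v\|\,\|N^{1/2}\Phi\|$. The last norm is at most a fixed power of $1/F$ times $\|\Xi\|$. Indeed, $N\le CH_h/\Delta$ on $\psi$, and by (4) the norm $\|N^{1/2}\Phi\|$ grows at most linearly in time.

Outside the stated range of $y$, the amplitude of the evolving vector is $O(e^{-\mu L/8})\|\Xi\|$, by (3) and the decay of $\psi_m$. There we simply use that the hopping is bounded.

Different impurity sites are orthogonal, so these estimates bound $\mathsf T\Theta_t-\Theta_t\mathsf T$, and likewise its counterpart with $\mathsf T^\dagger$, along the doubled evolution. Duhamel's formula over a time at most $F^{-2}$ completes the proof. ∎
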